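\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
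\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Star-product on closed conjugacy classes,\\ inner and outer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be the fixed subgroup of an arbitrary semisimple automorphism of a simply connected
complex semisimple group $G$. We invert a twisted Shapovalov form to obtain a
$U_q(\g)$-equivariant star-product on $G/K$ that is algebraic in $q$ and bidifferential in every
order of $\log q$. We determine exactly for which $q$, other than roots of unity, the algebra has
the classical size and the underlying module category is semisimple. For automorphisms of finite
order this holds for all such $q$. For odd dimensional spheres the product is given in closed form.
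\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}

\section{Introduction}
This paper extends Mudrov's star-product on the sphere $\Sbb^{2n}$, \cite{M1}, to all closed
conjugacy classes of simply connected semisimple groups, including the classes twisted by outer
automorphisms. The extension to all closed classes is proposed in \cite{M1}. It is also noted there
that the method does not directly reach odd dimensional spheres, which are outer classes.

The method goes back to \cite{DM,EEM}, where the stabilizer $K$ is a Levi subgroup. One inverts the
Shapovalov form of an irreducible highest weight module $L$ and uses the result to modify the
multiplication of the quantum function algebra $\A_q$. The new product is associative on a subspace
$\A_q^\k$ of ``quantum invariants'', \cite{KST}. Since $K$ need not correspond to a quantum subgroup,
the difficulty is to show that $\A_q^\k$ is as large as $\C[G/K]$.

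The closest result is in \cite{M2}. It treats inner classes of the four classical series for almost
all $q$. For points of finite order it allows an unspecified finite set of exceptions, found to be
empty in examples. The group $G_2$ is studied in \cite{BMO}, and the Shapovalov elements on which
that approach depends are studied in \cite{M3}. For Levi subgroups, the exact range of
semisimplicity of the relevant category is given in \cite{H}. Over $\C[[\hbar]]$, homogeneous spaces
attached to automorphisms were quantized in \cite{EE} by means of Knizhnik--Zamolodchikov type
equations, so the mere existence of a formal star-product is known.

We prove the following for every semisimple $t$, inner or outer, with centralizer $K\subset G$.
\begin{itemize}
\item If $q$ is not a root of unity and avoids the explicit resonances (\ref{res}), then
$\A_q^\k$ has the same multiplicities as $\C[G/K]$, and the modules $V\tp L$ split according to
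the branching from $G$ to $K$. There are no resonances when $t$ has finite order
(Theorem \ref{main}).
\item At each resonant $q$, either the multiplicities or complete reducibility fail
(Theorem \ref{main}). The family of algebras nevertheless extends flatly across such $q$
(Proposition \ref{across}).
\item The expansion in $\hbar=\log q$ is a bidifferential star-product on $G/K$ itself. That is, the
subspace $\A^\k_q$ is also identified with $\C[G/K][[\hbar]]$ by differential operators
(Theorem \ref{local}).
\end{itemize}
If the group is not simply connected, $G/K$ is a finite cover of the conjugacy class. We do not
address descent along this cover.

For an outer class, $K$ has smaller rank than $G$. We therefore replace $U_q(\g)$-modules with
modules in which the commutation relation between raising and lowering generators is twisted by a
diagram automorphism. The Cayley transform that makes this possible appears in the dynamical twists
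of \cite{ESS}, and related algebras twisted by involutions occur in \cite{DCM}. We compute the
Shapovalov determinant following \cite{J1,KK}, with the limit $q\to1$ in place of the leading term.
Characters are then found by translation arguments as in \cite{J1,KW}, with an extra step for
twisted type $A_{2n}$. In the untwisted case the determinant is due to \cite{DCK}, and blocks with
non-integral weights are described in \cite{FL} for indeterminate $q$.

Section \ref{prelim} fixes the notation. Twisted Verma modules are defined in Section \ref{verma}.
Their determinants are computed in Section \ref{shap}, and the irreducible characters we need in
Section \ref{chars}. The product is constructed in Section \ref{starsec} and shown to be local in
Section \ref{limit}. The last section deals with odd dimensional spheres.

\section{Closed conjugacy classes and the quantum group}
\label{prelim}
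Let $G$ be a simply connected complex semisimple group with maximal torus $T$, Weyl group $W$,
Lie algebra $\g=\g_-\oplus\h\oplus\g_+$, and simple roots $\al_i$. Let $\si$ be a diagram
automorphism of order $\ell\geqslant 1$. Fix a $\si$-invariant and ad-invariant form $(.,.)$ which
is rational and positive definite on weights. Write $\bar\mu$ for the orthogonal projection of
$\mu\in\h^*$ to the $\si$-invariants. The projection $\La$ of the weight lattice is the character
lattice of the torus $H=T^\si$. We order $\La$ by the cone $Q^+=\sum_i\Z_+\bar\al_i$. Let $\Sigma^+$
be the set of $H$-weights of $\g_+$, and $\g_\bt$ the weight spaces. Put $\bt^\vee=2\bt/(\bt,\bt)$.

We use the following standard facts, see \cite{St}. The group $W^\si$ acts on $\La$ as the group
generated by the reflections $s_\bt$, $\bt\in\Sigma^+$. The dominant elements of $\La$ are the
projections of dominant weights. Every $\bt\in\Sigma^+$ is $W^\si$-conjugate to some $\bar\al_i$ or
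$2\bar\al_i$, and the latter occurs only if the $\si$-orbit of $i$ contains adjacent nodes. The closed
$G$-conjugacy classes in $G\si\subset G\rtimes\langle\si\rangle$ are those of the elements
$$
t=t_0\si,\qquad t_0\in H.
$$
The centralizer $K\subset G$ of $t$ is connected and reductive, with maximal torus $H$.

Put $\theta=\Ad_t$, so that $\g=\k\oplus\m$ with $\k=\ker(1-\theta)$ and $\m=(1-\theta)\g$. Let
$\k_\pm,\m_\pm$ be the intersections with $\g_\pm$. Let $\Rm_\k\subset\La$ be the root system of $\k$
and $\kappa$ the half-sum of its positive roots. Choose root vectors of $\g$ with $(e_\al,f_\al)=1$
and dual bases $u_a,u^a$ of $\m$. We quantize the bracket
\begin{equation}
\label{bracket}
\mathbf r^{r,r}+\mathbf c^{l,l},\qquad
\mathbf r=\sum_{\al>0}(e_\al\tp f_\al-f_\al\tp e_\al),\qquad
\mathbf c=\sum_a\frac{1+\theta}{1-\theta}\,u_a\tp u^a,
\end{equation}
on $\C[G/K]\subset\C[G]$. The superscripts $l,r$ refer to left and right invariant vector fields.
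Under $gK\mapsto gtg^{-1}$, this is the Semenov-Tian-Shansky bracket of the standard r-matrix whose
skew part is $\mathbf r$ and whose symmetric part is minus the inverse of $(.,.)$.

Let $q=e^\hbar\in\C$ be not a root of unity, and put $q^a=e^{a\hbar}$. For rational $a\ne0$, the
number $q^a$ is not a root of unity. For $\xi\in\La\tp\Q$, define $q^\xi\in H$ by
$\mu(q^\xi)=q^{(\mu,\xi)}$. We call $q$ {\em resonant} if, for some $\bt\in\Sigma^+$, the operator
$\theta$ has an eigenvalue $\tau$ on $\g_\bt$ such that
\begin{equation}
\label{res}
\tau\ne1,\qquad \tau\,q^{2(\kappa,\bt)}\in q^{(\bt,\bt)\Z}.
\end{equation}
There are at most countably many resonant values. There are none if $t$ has finite order, in
particular if $K$ is semisimple.

The quantum group $U_q(\g)$ is generated by $e_i,f_i$ and by $q^h$, where $h$ is a rational linear
function on weights. Put $h_i=(\al_i,\cdot)$ and $q_i=q^{(\al_i,\al_i)/2}$. As in \cite{J2},
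$$
[e_i,f_j]=\dt_{ij}\frac{q^{h_i}-q^{-h_i}}{q_i-q_i^{-1}},\quad
\Delta e_i=e_i\tp1+q^{h_i}\tp e_i,\quad \Delta f_i=f_i\tp q^{-h_i}+1\tp f_i .
$$
The letter $V$ stands for a finite dimensional $U_q(\g)$-module of type 1 and also for its classical
counterpart. We grade $V$ by $\La$, and all characters refer to this grading.

Let $C$ equal $(\si+1)(\si-1)^{-1}$ on $(\si-1)\h^*$ and zero on the $\si$-invariants. The form
$\omega(\mu,\nu)=(C\mu,\nu)$ is skew and $\si$-invariant, and it vanishes if $\si^2=1$. The form
$b(\mu,\nu)=(\mu,\nu)+\omega(\mu,\nu)$ satisfies
\begin{equation}
\label{cayley}
b(\mu,\nu)+b(\nu,\si\mu)=2(\bar\mu,\nu).
\end{equation}
Introduce
$$
E_i=(q_i^{-1}-q_i)\,e_i\,q^{\omega(\al_i,\cdot)/2},\quad
F_i=f_i\,q^{h_i-\omega(\al_i,\cdot)/2},\quad
A_i=q^{b(\al_i,\cdot)},\quad B_i=q^{b(\cdot,\al_i)},
$$
and the comultiplication $\Delta'=q^{-\omega/2}\Delta(\cdot)q^{\omega/2}$, with antipode $\gm$. Then
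\begin{gather}
\label{untw}
E_iF_j-q^{-b(\al_i,\al_j)}F_jE_i=\dt_{ij}(1-A_iB_i),\\
\label{copr}
\Delta'E_i=E_i\tp1+A_i\tp E_i,\qquad \Delta'F_i=F_i\tp1+B_i\tp F_i,\qquad \gm(E_i)=-A_i^{-1}E_i.
\end{gather}
Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$. For $u\in U^\pm$ of
$T$-weight $\pm\nu$ we write $|u|=\nu$. Let $\eps\colon U^-\to\C$ be the constant term.

These algebras differ from the usual ones by Cartan factors only, so the following facts carry over
from \cite[Chapters 6 and 8]{J2} and \cite{DCK}. They have no zero divisors, and
$\ch U^\pm=\ch\Sym(\g_\pm)$. There are operators $\partial_i,\partial_i'$ on $U^-$ with
$\partial_iF_j=\partial'_iF_j=\dt_{ij}$ and
$$
\partial_i(yy')=\partial_i(y)y'+q^{-b(\al_i,|y|)}y\,\partial_i(y'),\qquad
\partial'_i(yy')=q^{-b(|y'|,\al_i)}\partial'_i(y)y'+y\,\partial'_i(y').
$$
There is a non-degenerate pairing $U^+\tp U^-\to\C$ of weight zero with
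\begin{equation}
\label{pairing}
\langle1,y\rangle=\eps(y),\qquad\langle xE_i,y\rangle=\langle x,\partial_iy\rangle,\qquad
\langle E_ix,y\rangle=\langle x,\partial'_iy\rangle .
\end{equation}
Denote its canonical element by $\Theta$.

All these structures are rational in a fractional power of $q$ and regular away from roots of
unity, so we may also treat $\hbar$ as a formal variable. The $\C[[\hbar]]$-algebras $U^+_\hbar$ and
$U^-_\hbar$ generated by $\hbar^{-1}E_i$ and by $F_i$ have free weight components and reduce to
$U(\g_\pm)$ modulo $\hbar$. By the expression of $\Theta$ as a product of $q$-exponentials,
\cite[Chapter 8]{J2}, it converges $\hbar$-adically in the completion of $U_\hbar^+\tp U_\hbar^-$, and
\begin{equation}
\label{Theta}
\Theta=1\tp1-2\hbar\sum_{\al>0}e_\al\tp f_\al+O(\hbar^2).
\end{equation}

\section{Twisted Verma modules}
\label{verma}
Fix $z=z_0\si$ with $z_0\in H$. On a $\La$-graded space $N=\oplus N[\eta]$, define operators $Z_i$ by
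$$
Z_i|_{N[\eta]}=\al_i(z_0)\,q^{(2\eta-\bar\al_i,\,\bar\al_i)}.
$$
Let $\Oc_z$ be the category of graded spaces $N$ with finite dimensional components and with weights
in finitely many sets $\xi-Q^+$, equipped with actions of $U^+$ and $U^-$. We require that $E_i,F_i$
have degrees $\bar\al_i,-\bar\al_i$ and that
\begin{equation}
\label{rel}
E_iF_j-q^{-b(\al_i,\al_j)}F_jE_i=\dt_{ij}-\dt_{\si i,j}Z_i .
\end{equation}
We call its objects modules. Submodules and morphisms are graded. A vector is singular if all $E_i$
kill it. For $\si=1$, relation (\ref{rel}) is (\ref{untw}) with $Z_i=q^{2h_i}$.

\begin{lemma}
\label{action}
Formulas (\ref{copr}) make $V\tp N$ an object of $\Oc_z$. In this way $\Oc_z$ is a module category
over the finite dimensional representations of $(U_q(\g),\Delta')$.
\end{lemma}
\begin{proof}
Both $U^\pm$ act, because $\Delta'U^\pm\subset U_q(\g)\tp U^\pm$. The mixed terms on the left of
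(\ref{rel}) cancel, which leaves
$\dt_{ij}(1-A_iB_i)\tp1+A_iB_j\tp(\dt_{ij}-\dt_{\si i,j}Z_i)$. This is the required operator, since
$A_iB_{\si i}=q^{2(\bar\al_i,\cdot)}$ by (\ref{cayley}). The last assertion is coassociativity of
$\Delta'$.
\end{proof}

Moving $E_i$ through a word $y$ in the $F_j$, we get from (\ref{rel}) and (\ref{cayley})
\begin{equation}
\label{Ey}
E_iy=q^{-b(\al_i,|y|)}yE_i+\partial_i(y)-q^{-b(\al_i,|y|-\al_{\si i})}\partial'_{\si i}(y)Z_i .
\end{equation}
Let $\xi\in\La$, and let $a_i=a_{\si i}$ be the value of $Z_i$ in degree $\xi$. Take two copies
$M_\xi$ and $M_\xi^\vee$ of $U^-$, with the unit placed in degree $\xi$, and define operators by
\begin{align}
\label{M}
M_\xi&:& E_i\cdot u&=\partial_iu-a_iq^{-b(\al_i,|u|-\al_{\si i})}\partial'_{\si i}u,
& F_i\cdot u&=F_iu,\\
\label{Mv}
M_\xi^\vee&:& E_i\cdot u&=\partial_iu,
& F_{\si i}\cdot u&=F_{\si i}u-a_iq^{-b(|u|,\al_{\si i})}uF_i .
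\end{align}
The second line is a twisted form of the adjoint action used in \cite{JL}.

\begin{lemma}
\label{univ}
\begin{enumerate}
\item $M_\xi$ and $M^\vee_\xi$ belong to $\Oc_z$, and there is a unique morphism
$\Phi\colon M_\xi\to M_\xi^\vee$ with $\Phi(1)=1$. Its image $L_\xi$ is the only irreducible quotient
of $M_\xi$.
\item A singular vector $v\in N[\xi]$ defines a morphism $M_\xi\to N$ with $1\mapsto v$. A functional
on $N$ that is supported in degree $\xi$ and kills all $F_jN$ is the pull-back of $\eps$ under a
morphism $N\to M_\xi^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) In both cases (\ref{rel}) follows from the Leibniz rules and (\ref{cayley}). If $x$ is a word in
the $E_i$ and $y$ is a word in the $F_j$, then $\eps(xy\cdot1)$ is computed by (\ref{rel}) alone, so
it is the same in both spaces. The functionals $\eps x$ separate the vectors of $M_\xi^\vee$, by
non-degeneracy of (\ref{pairing}). Hence $y\cdot1\mapsto y\cdot 1$ is a well defined map $\Phi$ that
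commutes with all $E_i,F_j$.

The map $\Phi$ is polynomial in the $a_i$ and equals the identity when they vanish. So on each degree
it is invertible for generic $a_i$. The $E_i$ obey the relations of $U^+$ on $M_\xi^\vee$, and the
$F_i$ obey those of $U^-$ on $M_\xi$. Therefore both sets of relations hold on both spaces for generic
$a_i$, and then for all $a_i$. Every non-zero submodule of $M_\xi^\vee$ contains $1$, and every proper
submodule of $M_\xi$ is killed by all $\eps x$. This proves the claim about $L_\xi$.

2) The first claim follows from (\ref{Ey}). Given a functional $\eps'$ as stated, send $n\in N$ to
the element $u\in U^-$ such that $\langle x,u\rangle=\eps'(xn)$ for all $x\in U^+$. This map commutes
with the $E_i$. It commutes with the $F_j$ as well, since $\eps'(xF_jn)$ and $\eps(xF_j\cdot u)$ are
both computed by moving $F_j$ to the left with (\ref{rel}).
\end{proof}

Thus the $L_\xi$ exhaust the irreducible modules. As usual, every $\ch N$ is a locally finite sum
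$\sum[N:L_\eta]\ch L_\eta$ over irreducible subquotients. The Shapovalov form of $M_\xi$ is
$$
S(x,y)=\eps(xy\cdot1)=\langle x,\Phi y\rangle,\qquad x\in U^+,\ y\in U^-.
$$
The next lemma replaces central characters. Put $\chi(\eta)=\eta(z_0)q^{(\eta,\eta)}$.

\begin{lemma}
\label{casimir}
If $[M_\xi:L_\eta]\ne0$, then $\chi(\xi)^\ell=\chi(\eta)^\ell$.
\end{lemma}
\begin{proof}
The map $\varsigma(x)=\gm^{-1}(x)q^{b(|x|,\cdot)}$ satisfies $\varsigma(E_i)=-E_i$ and
$\varsigma(xx')=q^{-b(|x'|,|x|)}\varsigma(x')\varsigma(x)$, so it preserves $U^+$. Write
$\Theta=\sum x_k\tp y_k$ in weight bases. The operator $\Omega=\sum y_k\varsigma(x_k)$ acts on every
module. By (\ref{pairing}),
$$
\sum x_k\tp\partial_iy_k=\sum x_kE_i\tp y_k,\qquad \sum x_k\tp\partial'_iy_k=\sum E_ix_k\tp y_k .
$$
Expand $E_i\Omega$ by (\ref{Ey}). The second term contributes
$\sum y_k\varsigma(x_kE_i)=-\sum q^{-b(\al_i,|x_k|)}y_kE_i\varsigma(x_k)$ and cancels the first. The
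third contributes $\sum q^{-b(\al_i,|y_k|)-b(|x_k|,\al_{\si i})}y_kZ_i\varsigma(x_k)E_{\si i}$. By
(\ref{cayley}), this gives
\begin{equation}
\label{Omega}
E_i\Omega=Z_i\Omega E_{\si i}.
\end{equation}
Let $\si$ act on $M_\xi=U^-$ by permuting the generators. The operator equal to
$\chi(\xi)\chi(\eta)^{-1}\si^{-1}$ on $M_\xi[\eta]$ also satisfies (\ref{Omega}) and fixes $1$. In
degrees below $\xi$ where $\Phi$ is injective, a vector is determined by its images under the $E_i$.
By induction on the degree, the two operators agree for generic $z_0$, and hence for all $z_0$.
Finally, $\Omega$ fixes the highest vector of a subquotient $L_\eta$, and $\si^\ell=1$.
\end{proof}

This section remains valid, with the same proofs, for formal $\hbar$ over any field containing
$\C((\hbar))$.

\section{Shapovalov determinant}
\label{shap}
Put $\Pc(\nu)=\dim M_0[-\nu]$, and let $D_\nu(z_0)$ be the determinant of $\Phi$ on
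$M_0[-\nu]\subset U^-$. The case of $M_\xi$ reduces to this one upon replacing $z$ with $zq^{2\xi}$.

We use the Jantzen filtration, \cite{J1}. Suppose that $z_0$ is defined over a discrete valuation ring
with uniformizer $\pi$ and that all $D_\nu\ne0$. The reductions $M^k$ of $\Phi^{-1}(\pi^kM_0^\vee)$ are
submodules of $M_0$ over the residue field, $M^1$ is the maximal submodule, and
\begin{equation}
\label{jantzen}
\sum_{k>0}\ch M^k=\sum_\nu\ord(D_\nu)e^{-\nu}.
\end{equation}

\begin{propn}
\label{det}
$\displaystyle D_\nu=\prod_{\bt\in\Sigma^+}\prod_{n\geqslant1}
\det\bigl(1-q^{-n(\bt,\bt)}\Ad_z|_{\g_\bt}\bigr)^{\Pc(\nu-n\bt)}$.
\end{propn}
\begin{proof}
It suffices to take $\hbar$ formal. By (\ref{Mv}), $\Phi$ preserves $U_\hbar^-$. Its reduction modulo
$\hbar$ is the map $y\mapsto y\cdot1$ on $U(\g_-)$, for the action
\begin{equation}
\label{classical}
y\cdot u=yu-u\Ad_z^{-1}(y),\qquad y\in\g_-.
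\end{equation}
This map respects the Poincar\'e--Birkhoff--Witt filtration and induces $\Sym(1-\Ad_z^{-1})$ on
$\Sym(\g_-)$. In particular, $D_\nu\not\equiv0$ modulo $\hbar$.

Define rational functions $d_\mu$ on $H$, for $\mu\in Q^+$, recursively by
$D_\nu=\prod_\mu d_\mu^{\Pc(\nu-\mu)}$. A generator of weight $-\bt$ occurs $\sum_{n\geqslant 1}\Pc(\nu-n\bt)$ times
in the monomials of weight $-\nu$. Therefore
\begin{equation}
\label{d0}
d_\mu|_{\hbar=0}=\prod_{(n,\bt):\ n\bt=\mu}\det(1-\Ad_z|_{\g_\bt}).
\end{equation}

Apply (\ref{jantzen}) to the local ring of a prime divisor $Y$ of $H$ over $\C((\hbar))$. The right-hand
side equals $\sum_\mu\ord_Y(d_\mu)\ch M_{-\mu}$. By Lemma \ref{casimir} and inversion of the
unitriangular matrix $[M_\xi:L_\eta]$, the left-hand side involves only those $\ch M_{-\mu}$ for which
$\chi(-\mu)^\ell=1$ on $Y$. So the divisor of $d_\mu(z_0q^\mu)$ is supported on $\mu(z_0)^\ell=1$.

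The components of this set are defined over $\C$, and the units on a torus are scalar multiples of
characters. Hence $d_\mu(z_0q^\mu)$ is a scalar multiple of a function independent of $\hbar$. Setting
$\hbar=0$ shows that this function is proportional to (\ref{d0}). This proves the formula up to a
scalar. Both sides are polynomials in the $a_i$ with constant term $1$, so the scalar is $1$.
\end{proof}

We return to numerical $q$. Consider the subgroup of those $\mu\in\La$ for which $\mu(z_0)$ is a root
of unity times a rational power of $q$. The exponent is a homomorphism on this subgroup, and we
write it as $2(\zeta,\mu)$ with some $\zeta\in\La\tp\Q$. Let $K'$ be the centralizer of
$t'=zq^{-2\zeta}$, and put
$$
\Rm_z=\{\bt\in\Rm_{\k'}:\ (\zeta,\bt^\vee)\in\Z\},\qquad \Rm_z^+=\Rm_z\cap\Sigma^+.
$$
This is a reduced root system. Its Weyl group $W_z\subset W^\si$ acts on $\La$ by
$w\cdot\xi=w(\xi+\zeta)-\zeta$.

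\begin{lemma}
\label{integral}
Let $\bt\in\Sigma^+$, $\xi\in\La$, and $n\in\Z$. Then $q^{n(\bt,\bt)}$ is an eigenvalue of
$\Ad_{zq^{2\xi}}$ on $\g_\bt$ if and only if $\bt\in\Rm_z$ and $n=(\xi+\zeta,\bt^\vee)$. Such an
eigenvalue is simple.
\end{lemma}
\begin{proof}
The condition means that $q^{n(\bt,\bt)-2(\xi+\zeta,\bt)}$ is an eigenvalue of $\Ad_{t'}$ on $\g_\bt$.
It forces $\bt$ to lie in the above subgroup, and then all eigenvalues of $\Ad_{t'}$ on $\g_\bt$ are
roots of unity. So the exponent vanishes, and the eigenspace is a root space of $\k'$. It remains to
note that $(\xi,\bt^\vee)\in\Z$ for every root $\bt$ of $K'$. The converse is clear.
\end{proof}

\begin{corollary}
\label{linkage}
If $[M_\xi:L_\eta]\ne0$, then $\eta\in W_z\cdot\xi$. If $\bt\in\Rm_z^+$ and $(\xi+\zeta,\bt^\vee)>0$,
then $M_{s_\bt\cdot\xi}$ embeds in $M_\xi$.
\end{corollary}
\begin{proof}
Deform $z_0$ along a one-parameter subgroup on which no $\bt\in\Sigma^+$ is trivial. Formula
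(\ref{jantzen}), Proposition \ref{det} and Lemma \ref{integral} give, for the filtration of $M_\xi$,
$$
\sum_{k>0}\ch M^k=\sum_{\bt\in\Rm_z^+,\ (\xi+\zeta,\bt^\vee)>0}\ch M_{s_\bt\cdot\xi}.
$$
The first claim follows by induction on the height of $\xi-\eta$.

For the second, put $n=(\xi+\zeta,\bt^\vee)$ and let $z_0$ vary in its coset modulo the identity
component of $\ker\bt$. The operator $\Ad_z|_{\g_\bt}$ does not change. Outside a countable union of
proper closed subsets of the coset, $\Rm_z$ consists of multiples of $\bt$, so $\Rm_z=\{\pm\bt\}$.
There the above sum is $\ch M_{\xi-n\bt}$, and $M_\xi$ has a non-zero singular vector of degree
$\xi-n\bt$. This is a closed condition, so it holds on the entire coset. The resulting morphism is
injective because $U^-$ has no zero divisors.
\end{proof}

\section{Characters and tensor products}
\label{chars}
Call $\xi\in\La$ {\em $z$-dominant} if $(\xi+\zeta,\bt^\vee)>0$ for all $\bt\in\Rm_z^+$. An orbit of
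$W_z$ contains at most one such weight.

\begin{propn}
\label{weyl}
If $\xi$ is $z$-dominant, then $\ch L_\xi=\sum_{w\in W_z}(-1)^w\ch M_{w\cdot\xi}$.
\end{propn}
\begin{proof}
By Corollary \ref{linkage}, the Verma characters and the irreducible characters with highest weights
in a given orbit span the same group. So $\ch L_\xi=\sum_wc_w\ch M_{w\cdot\xi}$ with $c_1=1$.

Let $T_V^\eta$ be multiplication by $\ch V$ followed by projection to the group of the orbit
$W_z\cdot\eta$. By Lemma \ref{action}, it preserves non-negative combinations of irreducible characters.
Since $\ch V$ is $W_z$-invariant,
\begin{equation}
\label{transl}
T_V^\eta\ch M_{w\cdot\xi}=\sum_{\eta'\in W_z\cdot\eta}\dim V[\eta'-\xi]\,\ch M_{w\cdot\eta'} .
\end{equation}

Suppose that $(\eta+\zeta,\bt^\vee)\geqslant0$ for all $\bt\in\Rm_z^+$. Take $V$ irreducible of highest
weight $\la$, with $\bar\la\in W^\si(\eta-\xi)$. Then $\dim V[\eta-\xi]=1$, and no $H$-weight of $V$ is
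longer than $\eta-\xi$. For $\eta'\ne\eta$ in the orbit of $\eta$, we have
$(\xi+\zeta,\eta'+\zeta)<(\xi+\zeta,\eta+\zeta)$, so $\eta'-\xi$ is longer than $\eta-\xi$. Hence
\begin{equation}
\label{simple_transl}
T_V^\eta\ch M_{w\cdot\xi}=\ch M_{w\cdot\eta}.
\end{equation}
If $\eta$ is $z$-dominant, this operator has an inverse of the same kind. Both preserve positivity,
so they take irreducible characters to irreducible ones. Comparing highest weights gives
$T_V^\eta\ch L_\xi=\ch L_\eta$. Thus the $c_w$ do not depend on the $z$-dominant weight $\xi$.

Let $\bt$ be a simple root of $\Rm_z$ and $s=s_\bt$. We must show that $c_w+c_{ws}=0$. By Corollary
\ref{linkage}, $L_\xi$ is a quotient of $M_\xi/M_{s\cdot\xi}$. By positivity,
\begin{equation}
\label{kill}
T_V^\eta\ch M_\xi=T_V^\eta\ch M_{s\cdot\xi}\quad\Longrightarrow\quad T_V^\eta\ch L_\xi=0.
\end{equation}
Choose $\eta\in\La$ with $(\eta+\zeta,\bt^\vee)=0$ if this is possible, and with
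$(\eta+\zeta,\bt^\vee)=1$ otherwise. By adding an element of $\La$ orthogonal to $\bt$, we make
$\eta+\zeta$ as large as we wish on the other simple coroots of $\Rm_z$.

In the first case, the stabilizer of $\eta$ is $\{1,s\}$. Formulas (\ref{simple_transl}) and
(\ref{kill}) give $\sum_wc_w\ch M_{w\cdot\eta}=0$, as required.

In the second case, $(\La,\bt^\vee)=2\Z$. For the fundamental weight $\varpi_i$, the number
$(\varpi_i,\bar\al_i^\vee)$ equals $2$ if the orbit of $i$ contains adjacent nodes, and $1$ otherwise.
So $\bt$ is $W^\si$-conjugate to $\bar\al_i$, where $i$ is a middle node of a component $A_{2n}$ that is
flipped by a power of $\si$. Let $V=\C^{2n+1}$ be the vector representation of that component. Its
weights have distinct restrictions to $H$, and the three middle ones are $\bar\al_i,0,-\bar\al_i$.
Therefore $\dim V[0]=\dim V[-\bt]=1$.

Now take $\xi=\eta$. We have $s\cdot\xi-\xi=-\bt$. For $y\notin\{1,s\}$, the vector $y(\xi+\zeta)$ is
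negative on some positive coroot other than $\bt^\vee$, so $y\cdot\xi-\xi$ is too long to be a weight
of $V$. Formula (\ref{transl}) becomes
$$
T_V^\xi\ch M_{w\cdot\xi}=\ch M_{w\cdot\xi}+\ch M_{ws\cdot\xi},
$$
and (\ref{kill}) again yields $c_w+c_{ws}=0$.
\end{proof}

\begin{corollary}
\label{semisimple}
If $\xi$ is $z$-dominant, then $V\tp L_\xi$ is a finite direct sum of modules $L_\eta$ with
$z$-dominant $\eta$.
\end{corollary}
\begin{proof}
The product $\ch V\cdot\sum_w(-1)^we^{w(\xi+\zeta)}$ is $W_z$-skew, so it is a finite combination of
such alternating sums with $z$-dominant $\eta$ in place of $\xi$. By Proposition \ref{weyl},
$V\tp L_\xi$ has finite length, and all its composition factors have $z$-dominant highest weights.

Let $N\ne0$ be any module with these two properties, and let $\eta$ be a maximal weight of $N$. Lemma
\ref{univ} gives morphisms $M_\eta\to N\to M_\eta^\vee$ whose composition is $\Phi$. By Corollary
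\ref{linkage}, $L_\eta$ is the only composition factor of $M_\eta$ or of $M_\eta^\vee$ with a
$z$-dominant highest weight. So both morphisms have image isomorphic to $L_\eta$, and $L_\eta$ splits
off $N$. Induction on the length finishes the proof.
\end{proof}

\section{Star-product on $G/K$}
\label{starsec}
From now on,
$$
z=t\,q^{2\kappa},\qquad L=L_0.
$$
For $\Sbb^{2n}$ this gives the highest weight condition $q^{2(\la,\ve_i)}=-q^{-1}$ of \cite{M1}. Let
$I^\pm\subset U^\pm$ be the two kernels of the Shapovalov form of $M_0$, so that $I^-=\ker\Phi$. Choose
$\La$-homogeneous $x_a\in U^+$ and $y_a\in U^-$ whose classes are $S$-dual bases of $U^\pm/I^\pm$.
Define
$$
V_q^\k=\{v\in V[0]:\ I^-v=0,\ \gm(I^+)v=0\},\qquad \Fc=q^{\omega/2}\sum_a\gm(x_a)\tp y_a .
$$
The action of $\Fc$ on a tensor product of such vectors is a finite sum and does not depend on the
choice of $x_a,y_a$. The next lemma follows the fusion construction of \cite{EV,DM,KST}.

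\begin{lemma}
\label{expect}
The map $\phi\mapsto[\phi]=(1\tp\eps)\phi(1)$ is an isomorphism $\Hom(L,V\tp L)\to V_q^\k$. For
$\psi\in\Hom(L,V'\tp L)$,
$$
[(1\tp\psi)\phi]=\sum_a\gm(x_a)[\phi]\tp y_a[\psi].
$$
\end{lemma}
\begin{proof}
By (\ref{copr}), the map $1\tp\eps\colon V\tp L\to V$ commutes with $U^-$. Also, $u\in V\tp L$ is
singular if and only if $(1\tp E_i)u=(\gm(E_i)\tp1)u$ for all $i$. The functionals $\eps x$ separate the
vectors of $L$, so this is equivalent to
\begin{equation}
\label{sing}
(1\tp\eps x)u=\gm(x)v\quad\mbox{for all }x\in U^+,\qquad\mbox{where }v=(1\tp\eps)u.
\end{equation}
Given $v$, this system has a solution exactly when $\gm(I^+)v=0$. The solution is unique, namely
$u=\sum_a\gm(x_a)v\tp y_a\cdot1$.

For $v\in V[0]$, this $u$ defines a morphism $M_0\to V\tp L$. Let $N$ be the image of the maximal
submodule, so that $(1\tp\eps)N=I^-v$. If $N=0$, then $I^-v=0$. Conversely, if $I^-v=0$, then $N$ has no
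non-zero singular vectors by (\ref{sing}), and so $N=0$. This proves the first claim. The second follows
from the formula for $u$.
\end{proof}

Let $\A_q=\oplus_V\,V^*\tp V$, with $V$ irreducible, be the algebra of matrix coefficients of $U_q(\g)$.
Its multiplication $\bullet$ is dual to $\Delta$. It carries the commuting actions $(u\tr f)(u')=f(u'u)$
and $(f\tl u)(u')=f(uu')$. Let $\A_q^\k=\oplus_V\,V^*\tp V_q^\k$ be defined with respect to $\tr$, and put
\begin{equation}
\label{star}
f\star g=(\Fc_1\tr f)\bullet(\Fc_2\tr g),\qquad f,g\in\A_q^\k,
\end{equation}
where $\Fc=\Fc_1\tp\Fc_2$ with summation suppressed. Denote by $X_\xi$ the irreducible $K$-module of
highest weight $\xi\in\La$.

\begin{thm}
\label{main}
Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item The product (\ref{star}) makes $\A_q^\k$ an associative unital $U_q(\g)$-module algebra under $\tl$.
\item If $q$ is not resonant, then for all $V$ and $X_\xi$,
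$$
\ch L_\xi=\ch X_\xi\cdot\ch\Sym(\m_-),\qquad
V\tp L_\xi\simeq\bigoplus_\eta L_\eta^{\oplus[V\tp X_\xi:X_\eta]},\qquad
\dim V_q^\k=\dim V^K.
$$
In particular, $\A_q^\k$ has the same multiplicities as $\C[G/K]$.
\item Conversely, if $\dim V_q^\k=\dim V^K$ and $V\tp L$ is completely reducible for all $V$, then $q$ is
not resonant.
\end{enumerate}
\end{thm}
\begin{proof}
1) The product $m=\bullet\circ q^{\omega/2}$ on $\A_q$ is associative, being a twist by a bicharacter. It
is $\tr$-equivariant for $\Delta'$. Hence $\Hom(L,\A_q\tp L)$ is an associative unital algebra under
$(\phi,\psi)\mapsto(m\tp1)(1\tp\psi)\phi$. Lemma \ref{expect} identifies it with $(\A_q^\k,\star)$.
Equivariance holds because $\tl$ commutes with $\tr$.

2) For $\bt\in\Rm^+_\k$, the operator $\Ad_z$ acts on the root space of $\k$ by
$q^{(\kappa,\bt^\vee)(\bt,\bt)}$. By Lemma \ref{integral}, $\Rm_\k\subset\Rm_z$ and $\zeta-\kappa$ is
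orthogonal to $\Rm_\k$. By the same lemma, $\Ad_z$ has at most one eigenvalue in $q^{(\bt,\bt)\Z}$ on each
$\g_\bt$. So (\ref{res}) holds for $\bt$ exactly when $\bt\in\Rm_z\setminus\Rm_\k$.

Thus for non-resonant $q$ we have $\Rm_z=\Rm_\k$ and $w\cdot\xi=w(\xi+\kappa)-\kappa$. The $z$-dominant
weights are the highest weights of $K$. Proposition \ref{weyl} and the Weyl character formula for $K$
give the first equality. Corollary \ref{semisimple} and comparison of characters give the decomposition.
Taking $\xi=0$, we get $\dim\Hom(L,V\tp L)=\dim V^K$, and Lemma \ref{expect} applies.

3) Take $V$ irreducible with highest weight $\la$ so large that $\bar\la$ is $z$-dominant. Then
$L_{\bar\la}$ is a direct summand of $V\tp L$. By adjunction, $L$ embeds in $V^*\tp L_{\bar\la}$. Corollary
\ref{semisimple} shows that the weight $0$ is $z$-dominant. Put
$$
\dt_z=\sum_{w\in W_z}(-1)^we^{w\zeta-\zeta},\qquad \dt_\k=\sum_{w\in W_\k}(-1)^we^{w\kappa-\kappa},
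$$
where $W_\k$ is the Weyl group of $K$. For any $V$, Proposition \ref{weyl} and Corollary \ref{semisimple}
show that $\dim V_q^\k$ is the coefficient of $\ch M_0$ in $\ch(V\tp L)$. This is the constant term of
$\dt_z\ch V$, while $\dim V^K$ is the constant term of $\dt_\k\ch V$. By triangularity, the $\ch V$ span all
$W^\si$-invariants in $\Z[\La]$. Hence $\dt_z$ and $\dt_\k$ have the same average over $W^\si$.

View $e^\mu$ as the function $\exp\sqrt{-1}(\mu,\cdot)$ on $\La\tp\mathbb R$. The sum of the
$W_z$-translates of $\dt_z$ is $\bigl|\sum_w(-1)^we^{w\zeta}\bigr|^2$. A skew function is divisible by all
positive roots, so the average of $\dt_z$ vanishes at the origin to order at least $2|\Rm_z^+|$. The same
computation and the Weyl denominator formula show that the average of $\dt_\k$ is a sum of non-negative
functions, each vanishing to order exactly $2|\Rm_\k^+|$. Therefore $|\Rm_z|\leqslant|\Rm_\k|$, and $q$ is
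not resonant.
\end{proof}

The spaces $I^\pm$ and $V_q^\k$ are given by linear equations that are rational in a fractional power of
$q$. The ranks of these equations take their generic values outside a countable set. So the dimension
formulas of Theorem \ref{main} also hold when $q$ is an indeterminate, and when $\hbar$ is formal.

\begin{propn}
\label{across}
Let $q_0$ be any value, resonant or not, other than a root of unity. The algebra $\A_q^\k$ with
indeterminate $q$ has a free form over the local ring $\mathbb A$ of $q_0$ whose special fibre is a
$U_{q_0}(\g)$-module algebra with the multiplicities of $\C[G/K]$.
\end{propn}
\begin{proof}
The modules $V$ and the algebra $\A_q$ have standard forms $V_{\mathbb A}$ and
$\A_{\mathbb A}=\oplus V^*_{\mathbb A}\tp V_{\mathbb A}$. The lattice $L_{\mathbb A}=\Phi(U^-_{\mathbb A})$ is
stable under all $E_i,F_i$ and is generated by $1$. Via $\phi\mapsto\phi(1)$, the module
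$\Hom(L_{\mathbb A},V_{\mathbb A}\tp L_{\mathbb A})$ is the intersection of $\Hom(L,V\tp L)$ with the lattice
$(V_{\mathbb A}\tp L_{\mathbb A})[0]$. So it is free of rank $\dim V^K$, and the algebra
$\Hom(L_{\mathbb A},\A_{\mathbb A}\tp L_{\mathbb A})$ is the required form.
\end{proof}

\section{Classical limit and locality}
\label{limit}
In this section $\hbar$ is formal. There is an isomorphism of the $\hbar$-adic quantum group with the algebra
$U(\g)[[\hbar]]$ which is the identity modulo $\hbar$ and on $\h$. It makes $\Delta$ conjugate to the classical
comultiplication by an element $1+O(\hbar)$, \cite{D}. Thus $\bullet$ is a bidifferential product on
$\C[G][[\hbar]]$. Its commutator is $\hbar(\mathbf r^{r,r}-\mathbf r^{l,l})+O(\hbar^2)$.

Put $V_\hbar^\k=V_q^\k\cap V[[\hbar]]$, and let $\A_\hbar^\k\subset\C[G][[\hbar]]$ be the completion of
$\oplus_VV^*\tp V_\hbar^\k$.

\begin{lemma}
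\label{reduction}
Modulo $\hbar$, the modules $I^-\cap U_\hbar^-$, $I^+\cap U_\hbar^+$ and $V_\hbar^\k$ reduce to
$U(\g_-)\k_-$, $\k_+U(\g_+)$ and $V^K$. There is a $\La$-graded endomorphism $\Psi$ of the
$\C[[\hbar]]$-module $U_\hbar^-$ such that $\Phi\Psi\Phi=\Phi$.
\end{lemma}
\begin{proof}
We argue degree by degree. The reduction $\Phi_0$ of $\Phi$ is given by (\ref{classical}) with $z=t$, so
it kills $U(\g_-)\k_-$. Its rank is at least that of $\Sym(1-\theta^{-1})$, whose image is $\Sym(\m_-)$.
Hence $\ker\Phi_0=U(\g_-)\k_-$, and by Theorem \ref{main} the ranks of $\Phi_0$ and $\Phi$ coincide. So all
non-zero elementary divisors of $\Phi$ are units. This gives $\Psi$ and the claim about $I^-$.

Next, $I^+$ is the kernel of the map $\Phi^+$ defined by $S(x,y)=\langle\Phi^+x,y\rangle$. By (\ref{pairing})
and (\ref{M}), we have $\Phi^+(1)=1$, and $\Phi^+(xE_i)$ is obtained from $\Phi^+(x)$ by the operator
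$$
u\mapsto uE_i-a_iq^{-b(\al_i,|u|)}E_{\si i}u .
$$
So $\Phi^+$ preserves $U_\hbar^+$. Its reduction comes from the right action $u\cdot x=ux-\theta(x)u$ of
$x\in\g_+$, and the same argument applies.

The reduction of $V_\hbar^\k$ therefore consists of vectors of $H$-weight zero that are killed by $\k_\pm$.
It has dimension $\dim V^K$ by Theorem \ref{main}, so it equals $V^K$.
\end{proof}

\begin{lemma}
\label{gauge}
There is an element $p=1+O(\hbar)$ of $U(\g)[[\hbar]]$ such that $pV_\hbar^\k=V^K[[\hbar]]$ for all $V$.
\end{lemma}
\begin{proof}
Let $J\subset U(\g)[[\hbar]]$ be the common annihilator of all $V_\hbar^\k$. It is a closed left ideal with
torsion free quotient, and it contains $\h^\si$. By Lemma \ref{reduction}, its reduction contains $\k$ and
kills all $V^K$. The space $N=U(\g)/U(\g)\k$ of distributions at the base point of the affine variety $G/K$
pairs faithfully with $\C[G/K]$. So the reduction of $J$ is $U(\g)\k$.

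We construct an $H$-invariant $p$ with $\k p\subset J$ by successive approximation, starting from $p=1$.
Suppose that $\k p\subset J+\hbar^kU(\g)[[\hbar]]$. Then $u\mapsto\hbar^{-k}up$, taken modulo $J$ and $\hbar$,
is a 1-cocycle $\k\to N$. It vanishes on $\h^\si$, because $up=pu\in J$ there.

The $\k$-module $N$ is a direct sum of finite dimensional irreducibles, being a quotient of the adjoint
module $U(\g)$. A cocycle with values in such a module that vanishes on the centre of $\k$ is a coboundary.
So our cocycle is $u\mapsto un$ for some $n\in N$, and $n$ has weight zero. Lift $n$ to an $H$-invariant
element of $U(\g)$ and replace $p$ with $p-\hbar^kn$. This raises $k$ by one.

In the limit, $pV_\hbar^\k\subset V^K[[\hbar]]$. Equality holds because it holds modulo $\hbar$.
\end{proof}

Rescaling $p$, we may assume that it acts as $1$ on the trivial module.

\begin{thm}
\label{local}
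The space $\A_\hbar^\k$ is closed under $\star$. The map $f\mapsto p\tr f$ carries $\star$ to an equivariant
star-product on $\C[G/K][[\hbar]]$. Its coefficients are bidifferential operators on $G/K$, and its Poisson
bracket is (\ref{bracket}).
\end{thm}
\begin{proof}
Pairing the first factor of $(1\tp\Psi)\Theta$ with $y\in U^-$ by means of $S$ gives $\Psi\Phi y$, which
equals $y$ modulo $I^-$. So $(1\tp\Psi)\Theta$ agrees with $\sum_ax_a\tp y_a$ modulo $I^\pm$, and in
(\ref{star}) we may take
$$
\Fc=q^{\omega/2}(\gm\tp\Psi)\Theta .
$$
By (\ref{Theta}), this is an element $1+O(\hbar)$ of $U(\g)^{\tp2}[[\hbar]]$. Hence $\A_\hbar^\k$ is closed
under $\star$.

By Lemma \ref{gauge}, $p$ maps $\A_\hbar^\k$ onto $\C[G/K][[\hbar]]$, and it commutes with $\tl$. The
transported product deforms the usual one. Its coefficients are bidifferential operators on $G$ that take
pairs of $K$-invariant functions to $K$-invariant functions. So they are bidifferential on $G/K$.

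The map $p$ does not change the commutator to first order. Let $e_a$ be a basis of $\m_+$ with
$\theta e_a=\tau_ae_a$, and $f_a$ the dual basis of $\m_-$. Then $\Phi_0f_a=(1-\tau_a)f_a$, so
$\Psi f_a\equiv(1-\tau_a)^{-1}f_a$ modulo $\hbar$ and $U(\g_-)\k_-$. By (\ref{Theta}), the first order term of
$\Fc$ acts on $K$-invariants as
$$
\frac\omega2+\sum_a\frac{2}{1-\tau_a}\,e_a\tp f_a .
$$
Subtract its flip and add the contribution of $\bullet$. We obtain $\mathbf r^{r,r}$ plus the left invariant
bivector of
$$
\omega+\sum_a\frac{1+\tau_a}{1-\tau_a}(e_a\tp f_a-f_a\tp e_a).
$$
This tensor is $\mathbf c$, with $\omega$ accounting for $\m\cap\h=(1-\si)\h$.
\end{proof}

\section{Odd dimensional spheres}
Let $G=Spin(2n+2)$, $n\geqslant1$, and let $\ve_0,\ldots,\ve_n$ be an orthonormal basis of $\h^*$. Take the
simple roots $\al_0=\ve_1+\ve_0$ and $\al_i=\ve_i-\ve_{i-1}$ for $i=1,\ldots,n$. Let $t=\si$ interchange
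$\al_0$ and $\al_1$. Then $K=Spin(2n+1)$, $G/K=\Sbb^{2n+1}$, and $\omega=0$. Put
$\{k\}=1+q^{-2}+\ldots+q^{-2(k-1)}$ and $\{k\}!=\{1\}\cdots\{k\}$.

\begin{propn}
For every $q$ that is not a root of unity, the star-product on $\Sbb^{2n+1}$ is given by
$$
\Fc=\sum_{k_1\geqslant\ldots\geqslant k_n\geqslant0}
\frac{\gm(E_1^{k_1}\cdots E_n^{k_n})\tp F_n^{k_n}\cdots F_1^{k_1}}
{\prod_{i=1}^n\{k_i\}!\ \prod_{i=2}^n\prod_{j=0}^{k_i-1}\bigl(1-q^{2(k_{i-1}-j)}\bigr)} .
$$
\end{propn}
\begin{proof}
There are no resonances, as $t$ has order two. The weights of $\m_-$ are $-\ve_1,\ldots,-\ve_n$. By Theorem
\ref{main}, the weights of $L$ are $-\sum_{i=1}^nk_i\bar\al_i$ with $k_1\geqslant\ldots\geqslant k_n\geqslant0$,
each of multiplicity one. The denominators are non-zero, so it suffices to show that they equal
$S(E_1^{k_1}\cdots E_n^{k_n},F_n^{k_n}\cdots F_1^{k_1})$.

We have $\kappa=\sum_{i=1}^n(i-\frac12)\ve_i$, whence all $a_i=1$. For $i\geqslant2$, the vector
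$v=F_{i-1}^{k_{i-1}}\cdots F_1^{k_1}\cdot1$ satisfies $E_iv=0$ and $Z_iv=q^{2k_{i-1}}v$. Formula (\ref{Ey}) gives
$$
E_iF_i^kv=\{k\}\bigl(1-q^{2(k_{i-1}-k+1)}\bigr)F_i^{k-1}v,\qquad E_1F_1^k\cdot1=\{k\}F_1^{k-1}\cdot1,
$$
where the second equality uses $\si\al_1\ne\al_1$. Applying these for $i=n,\ldots,1$ proves the formula.
\end{proof}

\end{document}
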